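# Chiral order of orbital bosons for arbitrarily weak phase locking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory predicts that bosons in the second band of a chequerboard optical lattice break time reversal symmetry, however weak the collisions that lock the phase between the two band minima. We prove that this prediction survives thermal fluctuations in the infinite two-dimensional lattice. For the classical-field Gibbs measure of the three-orbital model with degenerate minima, staggered orbital currents have long-range order below a temperature that does not depend on the locking strength. When the $p$-orbitals are nearly empty, we bound the ordering temperature from both sides. It is set by the effective tunneling energy and can exceed the locking energy per well by an arbitrarily large factor.

## I. Introduction

Higher Bloch bands allow bosons to condense into states that are not real and positive. Repulsive collisions between degenerate $p$-orbitals were predicted to favor the combinations $p_x\pm ip_y$ [1], and long-lived condensates were later produced in the second band of a bipartite square lattice [2]. Kock, Hippler, Ewerbeck and Hemmerich [3] review the evidence that the phase between the two band minima $X_\pm$ is locked. They obtain its value, $\pm\pi/2$, by minimizing the energy over superpositions of two Bloch functions, and they stress that an arbitrarily small interaction suffices.

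That argument applies at zero temperature. At $T>0$ a planar lattice has no condensate whose phase could be locked. Moreover, the longest band lifetimes occur when the $p$-orbitals are almost empty, which is where the locking energy is smallest. A contour argument on the lattice scale does not help, because the energy per unit length of a chiral domain wall vanishes with the locking.

Several groups have studied thermal effects. Monte Carlo simulations of a phase-only model find chiral order at intermediate locking [4]. Renormalization group calculations support its stability [5] and suggest that weak locking is a relevant perturbation [6]. The same phase model describes twisted superconducting bilayers, where time reversal breaking has been conjectured to set in on the scale of the superconducting transition despite a very weak coupling [7]. The closest rigorous result that we know is due to Yuan [8], who bounds superfluid correlations by chiral ones in the limit of *infinite* locking. Here we treat arbitrarily weak locking and include density fluctuations.

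Three difficulties must be overcome.

1. The relative phase is tied to the common phase by vortices. We remove the common phase by inserting auxiliary gauge fields, which can only weaken the order. Correlation inequalities for gauge fields are well known [9]. Their use to isolate a relative phase is the main new step.
2. An arbitrarily weak potential must turn slowly decaying correlations into long-range order. We combine the cluster representation of XY models [10] with the decision tree method [11,12]. An extension of that method to one-component continuous spins is found in Ref. [13].
3. The repulsion between the densities of the two $p$-orbitals spoils the correlation inequalities. We treat depleted orbitals as vacancies and follow the use of Wells' inequality by Dario and Garban [14].

## II. Lattice model

We place the wells at $R\in\mathbb Z^2$. The deep wells $\mathcal A$, with $R_x+R_y$ even, carry complex amplitudes $p_x,p_y$. The shallow wells $\mathcal B$ carry an amplitude $s$. With nearest-neighbor tunneling [4], the energy is

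$$
\begin{aligned}
E={}&-J\sum_{R\in\mathcal A}\sum_{\nu=x,y}\big[p_{\nu,R}^*(s_{R+e_\nu}-s_{R-e_\nu})+\text{c.c.}\big]
+\sum_{\mathcal B}\Big[(\epsilon_s-\mu)|s|^2+\tfrac{U_s}{2}|s|^4\Big]\\
&+\sum_{\mathcal A}\Big[(\epsilon_p-\mu)(|p_x|^2+|p_y|^2)+Q\Big],\\
Q={}&\tfrac U2(|p_x|^4+|p_y|^4)+2W|p_x|^2|p_y|^2+W\,\mathrm{Re}(p_x^{*2}p_y^2).
\end{aligned}\tag{1}
$$

Here $J,U_s,U>0$. Harmonic wells give $W=U/3$, and we allow any $0<W\le U/2$. The two band minima have the energy

$$\mu_0=\tfrac12(\epsilon_s+\epsilon_p)-\sqrt{\tfrac14(\epsilon_p-\epsilon_s)^2+8J^2}.$$

We use the classical-field weight $e^{-E/T}$, appropriate for many atoms per orbital. The occupation of each orbital is limited to an arbitrary finite value $M$. Time reversal is complex conjugation, and it reverses the angular momentum $L_R=2\,\mathrm{Im}(p_x^*p_y)$.

**Result 1.** *Fix $J,U_s,U,M,\epsilon_s,\epsilon_p$ and $\mu>\mu_0$. There are constants $T_*,c>0$, independent of $W$, such that for all $0<W\le U/2$ and $0<T\le T_*$ the infinite lattice has a Gibbs state with*

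$$(-1)^{R_x}\langle L_R\rangle\ge cW,\qquad \mathrm{Re}\langle p_{x,R}^*p_{y,R}\rangle=0\qquad\text{for all }R\in\mathcal A. \tag{2}$$

*Its one-body correlations do not decay exponentially. Its complex conjugate is a second Gibbs state, of opposite chirality.*

The second result concerns weakly populated $p$-orbitals.

**Result 2.** *Let $\mu>\epsilon_s$, $n_s=\min\{M,(\mu-\epsilon_s)/U_s\}$ and $\delta=\epsilon_p-\mu\ge\max\{J,2UM\}$. There is a numerical constant $c_*>0$ such that, for every $0<W\le U/2$,*

$$
\begin{aligned}
T&\le c_*J^2n_s/\delta &&\Longrightarrow\quad\text{there are two Gibbs states of opposite, nonzero chirality},\\
T&>48J^2M/\delta &&\Longrightarrow\quad\text{the Gibbs state is unique and }\langle L_R\rangle=0 .
\end{aligned}\tag{3}
$$

We first remove the signs from Eq. (1). On $\mathcal B$, put $\Omega_R=i^{R_x+R_y-1}$ for odd $R_x$ and $\Omega_R=i^{R_x+R_y}$ for even $R_x$. Write

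$$s_R=\Omega_R\,\rho\, e^{i\theta},\qquad p_{\nu,R}=\Omega_{R+e_\nu}\,\rho\, e^{i\theta},$$

with a modulus $\rho$ and a phase $\theta$ for each orbital. Since $\Omega_{R-e_\nu}=-\Omega_{R+e_\nu}$, every tunneling bond contributes $-2J\rho_i\rho_j\cos(\theta_i-\theta_j)$.

The bonds form two disconnected networks. The network $\mathcal N_a$ occupies $\mathbb Z^2$ without the (even, odd) sites, and $\mathcal N_b=\mathcal N_a+d$ with $d=(1,1)$. Each is a square lattice of $s$-orbitals with a $p$-orbital in the middle of every edge. Every deep well contains one orbital of each network.

Denote the phases on the two networks by $a$ and $b$. The last term of $Q$ becomes $-W\rho_a^2\rho_b^2\cos2(a_R-b_R)$, and

$$(-1)^{R_x}L_R=2\rho_a\rho_b\cos(a_R-b_R). \tag{4}$$

Setting all phases to zero gives the chiral pattern of Ref. [3].

To select a state, we work on a torus of side $4N$ and pin the phases to zero outside a square of side $2N$. All moduli remain free. Every limit point as $N\to\infty$ is a Gibbs state. The symmetry $\theta\to-\theta$ gives the second relation in Eq. (2). All estimates below are uniform in large $N$.

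## III. Isolating the relative phase

### A. The phase model

We begin with frozen moduli. The weight is then

$$\exp\Big[\beta\sum_{ij\in\mathcal N_a}\cos(a_i-a_j)+\beta\sum_{ij\in\mathcal N_b}\cos(b_i-b_j)+\kappa\sum_{R\in\mathcal A}\cos2(a_R-b_R)\Big], \tag{5}$$

with all but finitely many phases pinned to zero.

Ginibre's inequality [15] applies to any weight $\exp\sum_kJ_k\cos(k\cdot\theta)$ with integer vectors $k$ and $J_k\ge0$. It states that every $\langle\cos(k\cdot\theta)\rangle$ is nonnegative and increases with every coupling.

Pinning an angle is the limit of an infinite coupling, so it also increases correlations. Conversely, *inserting new free angles into the cosines, including the cosine being averaged, can only decrease the average*. Indeed, pinning the new angles restores the original problem.

Let $G$ be the graph obtained from $\mathcal N_a$ by adding a vertex in the middle of every bond. Let $\beta_G$ be the supremum of the couplings at which the XY model on $G$, with free boundary conditions, has exponentially decaying correlations. On a locally finite, doubly periodic planar graph, exponential decay fails at sufficiently large coupling [16]. Hence $0<\beta_G<\infty$.

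In this section and the next we prove the following statement.

**Result 3.** *For every $\beta>\beta_G$ there is $c(\beta)>0$ such that, for all $\kappa>0$, all $R\in\mathcal A$ and every finite set of unpinned phases,*

$$\langle\cos(a_R-b_R)\rangle\ge c(\beta)\min\{\kappa,1\}. \tag{6}$$

### B. Eliminating the common phase

Choose a finite set $S\subset\mathcal N_a$ that contains $R$ and is so large that all unpinned phases are among $a_i,b_{i+d}$ with $i\in S$. Release all of these phases. Fix $\beta'\in(\beta_G,\beta)$.

For each bond $e=ij$ of $\mathcal N_a$ touching $S$, introduce a free angle $A_e$ and the terms

$$\beta'\cos(a_i-a_j-A_e)+\beta'\cos(b_{i+d}-b_{j+d}-A_e).$$

In the variables $\phi_i=a_i-b_{i+d}$ and $\phi_e=a_j-b_{i+d}+A_e$, they read

$$\beta'\cos(\phi_i-\phi_e)+\beta'\cos(\phi_j-\phi_e). \tag{7}$$

This is an XY model on $G$. Its set $\Lambda$ of free vertices consists of $S$ and the bonds touching $S$.

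The remaining coupling $\beta-\beta'$ is used to carry the locking term to every vertex $x\in\Lambda$. Choose a deep well $w$ near $x$. Join each of the two orbitals appearing in $\phi_x$ to $w$ by a short path in its own network. Then

$$\phi_x=a_w-b_w+A_x+\sum_{m=1}^{\ell}t_m .$$

Here $A_x=0$ for $x\in S$, and each $t_m$ is the phase difference across one bond. By allowing $t_m=0$ we take the same $\ell$ for all $x$.

For this chain, introduce its own free angles $B_1,\dots,B_\ell$ and the terms

$$\varepsilon\sum_m\cos(t_m-B_m)+\kappa'\cos2\Big(a_w-b_w+A_x+\sum_mB_m\Big). \tag{8}$$

Add one further chain, without the $\kappa'$-term, from the vertex $R$ to the well $R$. Use its angles to replace the observable by $\cos(a_R-b_R+\sum_mB_m)$.

No bond or well is used more than $k_0$ times, where $k_0$ is a numerical constant. Set $\varepsilon=(\beta-\beta')/k_0$ and $\kappa'=\min\{\kappa/k_0,1/4\}$. When all $A$ and $B$ are pinned, the couplings in Eqs. (7) and (8) add up to at most those in Eq. (5). The new model therefore gives a lower bound on $\langle\cos(a_R-b_R)\rangle$.

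The change of variables to $\phi$, $b$ and $\chi_m=t_m-B_m$ is triangular and preserves the uniform measure. Equation (8) becomes

$$\varepsilon\sum_m\cos\chi_m+\kappa'\cos2\Big(\phi_x-\sum_m\chi_m\Big),$$

so the phases $b$ have dropped out. Integration over the $\chi_m$ leaves at every vertex a factor proportional to

$$F=1+2\sum_{n\ge1}c_n\cos2n\phi_x,\qquad c_n=\frac{I_n(\kappa')}{I_0(\kappa')}\Big(\frac{I_{2n}(\varepsilon)}{I_0(\varepsilon)}\Big)^{\ell},$$

where $I_n$ are modified Bessel functions.

Regard $F$ as a function of $z=\cos2\phi_x$. The bounds $I_{n+1}(\kappa')\le\kappa'I_n(\kappa')/(2n+2)$ and $I_{2n}\le I_2$ give $c_n\le c_18^{1-n}/n!$, while $c_1\le1/8$. Since $|d\cos2n\phi/dz|\le n^2$, we obtain $dF/dz\ge c_1$ and $1/2\le F\le2$. Thus $g=\ln F$ satisfies

$$|g|\le1,\qquad g'(z)\ge K:=c_1/2\ge c(\beta)\min\{\kappa,1\}. \tag{9}$$

The additional chain contributes a constant factor, and we arrive at

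$$\langle\cos(a_R-b_R)\rangle\ge\Big(\frac{I_1(\varepsilon)}{I_0(\varepsilon)}\Big)^{\ell}\langle\cos\phi_R\rangle_\Lambda . \tag{10}$$

The average on the right has $\phi=0$ outside $\Lambda$ and the weight

$$\exp\Big[\beta'\sum_{xy\in G}\cos(\phi_x-\phi_y)+t\sum_{x\in\Lambda}g(z_x)\Big] \tag{11}$$

at $t=1$. It remains to show that $\langle\cos\phi_R\rangle_\Lambda\ge cK$.

## IV. Ordering of the relative phase

In this section we write $\beta$ for $\beta'$ and let $t$ vary in $[0,1]$. The constants $c,C$ depend only on $\beta$.

### A. Bond variables and monotonicity

Write $\cos\phi_x=\xi_xr_x$ and $\sin\phi_x=\eta_x\tilde r_x$, with signs $\xi_x,\eta_x$ and

$$r_x=\sin\alpha_x,\qquad\tilde r_x=\cos\alpha_x,\qquad0\le\alpha_x\le\pi/2 .$$

Then $z_x=-\cos2\alpha_x$ increases with $\alpha_x$. Given $\alpha$, the signs form two independent ferromagnetic Ising models with couplings $\beta r_xr_y$ and $\beta\tilde r_x\tilde r_y$.

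Declare an edge $e=xy$ with $\xi_x=\xi_y$ open, $\omega_e=1$, with probability $p_e=1-e^{-2\beta r_xr_y}$. All other edges are closed. Let $P_\Lambda$ be the law of $(\alpha,\omega)$. Clusters that do not reach the exterior have symmetric signs, so

$$\langle\cos\phi_x\rangle_\Lambda=\mathbb E\big[r_x\,\mathbf 1(x\leftrightarrow\Lambda^c)\big]. \tag{12}$$

Call an ordering of the variables *admissible* if every $\omega_{xy}$ comes after $\alpha_x$ and $\alpha_y$. A *record* is a list of values for an initial segment of such an ordering. We need the following property: *the conditional law of the remaining variables increases stochastically with the record.*

To see this, note that both endpoints of a recorded edge are recorded. Its weight therefore cancels from the conditional law, apart from the constraint $\xi_x=\xi_y$ if it is open. The remaining $\alpha$ have a density proportional to $Z_\xi Z_\eta\prod_xe^{tg(z_x)}$. Here $Z_\xi$ and $Z_\eta$ are the Ising partition functions, and recorded edges have coupling $0$ or $\infty$ in $Z_\xi$.

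By Griffiths' inequalities, the first and second derivatives of $\ln Z$ with respect to the couplings are nonnegative. Hence $\partial_{\alpha_x}\partial_{\alpha_y}\ln Z_\xi\ge0$ for $x\ne y$, and $\partial_{\alpha_x}\ln Z_\xi$ increases when a recorded edge is opened. The mixed derivatives of $\ln Z_\eta$ are also nonnegative, because both $\tilde r_x$ and $\tilde r_y$ decrease.

The Holley–Preston criterion [17] now gives monotonicity for the remaining $\alpha$. Given all $\alpha$, the remaining edges follow an FK–Ising measure, which increases with the $p_e$ and with the recorded edges. This proves the property.

For an admissible ordering $\sigma$, sample the variables successively as quantiles of their conditional laws, using independent uniform numbers $u=(u_1,u_2,\dots)$. The resulting configuration $\Phi_\sigma(u)$ increases with $u$. By Harris' inequality, increasing functions $f,\zeta$ are positively correlated, and so are their conditional means given a record. For a record of any fixed initial segment, therefore,

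$$\mathbb E\,\mathrm{Cov}(f,\zeta\mid\text{record})\le\mathrm{Cov}(f,\zeta). \tag{13}$$

The same monotonicity shows that $P_\Lambda$ decreases as $\Lambda$ grows. Pinning a vertex sets $\alpha=\pi/2$ and couples its sign $\xi$ infinitely strongly to the exterior.

### B. A variance inequality

Let $f$ be the indicator of an increasing event. Given a record, an unrecorded $\alpha_x$ has a density between $c$ and $C$. Let $h(\alpha_x)$ be the conditional mean of $f$, and let $\alpha_x'$ be a conditionally independent copy of $\alpha_x$. Then

$$\mathbb E\big[|h(\alpha_x)-h(\alpha_x')|\ \big|\ \text{record}\big]\le C\,\mathrm{Cov}(f,z_x\mid\text{record}). \tag{14}$$

Since $h$ is increasing, it suffices to check this for a step function $\mathbf 1(\alpha_x>\alpha_0)$, with mean $m$. The left side is $2m(1-m)$. The covariance is $m(1-m)$ times the difference between the means of $z_x$ above and below $\alpha_0$. That difference is at least $c$, because one of the two intervals has length at least $\pi/4$.

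For an edge variable, the analogue of Eq. (14) holds with $\omega_e$ in place of $z_x$ and $C=2$.

Now suppose that $f$ is determined by an adaptive exploration in admissible order, which reveals the variable $X$ with probability $\lambda_X$. We claim that

$$\mathrm{Var}f\le C\sum_x\lambda_{\alpha_x}\mathrm{Cov}(f,z_x)+C\sum_e\lambda_{\omega_e}\mathrm{Cov}(f,\omega_e). \tag{15}$$

We adapt the coupling of Ref. [12]. Run the exploration with the uniform numbers $u$. This produces a stopping step $\tau$ and an ordering $\sigma$, which we complete admissibly after $\tau$. Both $\sigma_i$ and the event $\{i\le\tau\}$ depend only on $u_1,\dots,u_{i-1}$. With an independent uniform sequence $v$, put

$$Y^i=\Phi_\sigma(v_1,\dots,v_i,u_{i+1},\dots,u_\tau,v_{\tau+1},\dots),\qquad0\le i\le\tau .$$

Then $f(Y^0)$ is the outcome of the exploration, whereas $Y^\tau$ is an independent sample. Consequently,

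$$2\,\mathrm{Var}f\le\sum_i\mathbb E\big[\mathbf 1(i\le\tau)\,|f(Y^i)-f(Y^{i-1})|\big].$$

The $i$-th difference has the sign of $v_i-u_i$. Condition on the first $i$ entries of $u$ and $v$. Every later step uses a fresh uniform number, so both configurations are completed with the correct conditional laws. The conditional mean of the absolute difference is thus $|h(X)-h(X')|$, where $X,X'$ are the two values of the variable $\sigma_i$.

These values are independent given the common record generated by $v_1,\dots,v_{i-1}$. Apply Eq. (14), and then Eq. (13) at fixed $u_1,\dots,u_{i-1}$. Summation over $i$ gives Eq. (15).

The potential in Eq. (11) acts only on vertices, so we must still eliminate the edge terms. For $e=xy$ with $x,y\in\Lambda$, we show that

$$\mathrm{Cov}(f,\omega_e)\le C\big[\mathrm{Cov}(f,z_x)+\mathrm{Cov}(f,z_y)\big]. \tag{16}$$

Let $H_0,H_1,H_2$ be the means of $f$ given $\alpha_y$, given $(\alpha_x,\alpha_y)$, and given $(\alpha_x,\alpha_y,\omega_e)$. The left side of Eq. (16) is at most

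$$\mathbb E|H_0-\mathbb Ef|+\mathbb E|H_1-H_0|+\mathbb E|H_2-H_1| .$$

Equations (13) and (14) bound the first two terms.

For the third, let $q=P(\omega_e=1\mid\alpha_x,\alpha_y)$, and let $\Delta\ge0$ be the change of $H_2$ on opening $e$. Since $q\le2\beta r_y$, this term is at most $4\beta\,\mathbb E[r_y\Delta]$.

Given all other variables, $e$ is open with probability $p_e$ if its endpoints are otherwise connected, and with probability $p_e/(2-p_e)$ if not. Both expressions have slope at least $1/2$ in $p_e$. Replace $\alpha_x$ by $\alpha_x'$ and couple the other variables monotonically. This gives

$$|q'-q|\ge\beta e^{-2\beta}r_y|r_x'-r_x|.$$

Because $H_2$ increases with $\alpha_x$, we also have $|H_1'-H_1|\ge|q'-q|\Delta$.

Average over an independent copy $\alpha_x'$ given $\alpha_y$. The mean of $|r_x'-r_x|$ is at least $c$, so $\mathbb E[r_y\Delta]\le C\,\mathbb E|H_1'-H_1|$. Equations (13) and (14) complete the proof of Eq. (16).

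### C. Long-range order

Let $D_n(x)$ be the ball of radius $n$ around $x$ in $G$. Define

$$\vartheta_n(x)=P_{D_{2n}(x)}\big(x\text{ is connected to a vertex at distance }n\big),\qquad\vartheta_0=1 .$$

This sequence decreases with $n$. Let $\Theta_n$ be its sum over one unit cell of $G$, and put $\Sigma_n=\sum_{m<n}\Theta_m$.

Take for $f$ the event defining $\vartheta_n(o)$ at some vertex $o$. For each $1\le k\le n$, it is determined by exploring, within $D_n(o)$, the clusters that meet the sphere of radius $k$. We reveal the endpoints of each edge before the edge itself.

A variable is revealed only if a vertex $y\in D_n(o)$ at or next to it is connected to that sphere. This requires a connection from $y$ to distance $m=|k-\mathrm{dist}(o,y)|$. For $m\le n/2$ its probability is at most $\vartheta_m(y)$, and the probability decreases with $m$. The average of each $\lambda_X$ over $k$ is therefore at most $C\Sigma_n/n$.

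All edges at $o$ are closed with probability at least $e^{-8\beta}$, so $\mathrm{Var}f\ge c\,\vartheta_n(o)$. Furthermore, $g(z)-Kz$ is increasing, which implies

$$\frac{d\vartheta_n(o)}{dt}=\sum_x\mathrm{Cov}(f,g(z_x))\ge K\sum_x\mathrm{Cov}(f,z_x).$$

Together with Eqs. (15) and (16), this yields

$$\frac{d\Theta_n}{dt}\ge cK\,\frac n{\Sigma_n}\,\Theta_n . \tag{17}$$

We now use Lemma 3.1 of Ref. [12]. Let $f_n$ be a convergent, uniformly bounded sequence of nonnegative, increasing, differentiable functions on $[0,1]$ with $f_n'\ge nf_n/\sum_{m<n}f_m$. Then there is $t_1\in[0,1]$ such that $f_n(t)$ decays exponentially for $t<t_1$, and $\lim_nf_n(t)\ge t-t_1$ for $t>t_1$. We apply this to $f_n=\Theta_n/(cK)$.

Suppose that $t_1>0$, so that $\Theta_n$ decays exponentially at $t=0$. For $\mathrm{dist}(x,y)=n$, rotation invariance and Ginibre's inequality give

$$\langle\cos(\phi_x-\phi_y)\rangle_{\rm free}=2\langle\cos\phi_x\cos\phi_y\rangle_{\rm free}\le2\langle\cos\phi_x\cos\phi_y\rangle_{D_{2n}(x)}\le2\vartheta_n(x).$$

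This contradicts $\beta>\beta_G$. Hence $t_1=0$, and $\lim_n\Theta_n\ge cK$ at $t=1$.

Every unit cell thus contains a vertex $x$ with $P_\Lambda(x\leftrightarrow\Lambda^c)\ge\lim_n\vartheta_n(x)\ge cK$ for every finite $\Lambda$. A fixed path of bounded length from $R$ to such a vertex is open with probability at least $c$, and $\mathbb Er_R\ge c$. Positive correlations and Eq. (12) give $\langle\cos\phi_R\rangle_\Lambda\ge cK$. With Eqs. (9) and (10), Result 3 follows.

## V. Density fluctuations

### A. Depleted orbitals as vacancies

We return to Eq. (1) and fix the numbers $\beta_0=8\beta_G$ and $p_0=(1+e^{-4\beta_0-1})^{-1}$. Suppose that thresholds $\bar\rho_s,\bar\rho_p$ for the two kinds of orbitals satisfy two requirements:

1. $2J\bar\rho_s\bar\rho_p\ge\beta_0T$.
2. The indicators $\tau_i=\mathbf 1(\rho_i\ge\bar\rho_i)$ stochastically dominate independent Bernoulli variables of mean $p_0$.

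We show that then, with a numerical constant $c>0$,

$$(-1)^{R_x}\langle L_R\rangle\ge c\,\bar\rho_p^2\,\kappa,\qquad\kappa=\min\{1,W\bar\rho_p^4/T\}. \tag{18}$$

Given the moduli, Ginibre's inequality lets us lower the couplings to $\beta_0\tau_i\tau_j$ and $\kappa\tau_a\tau_b$. The quantity $\tau_a\tau_b\langle\cos(a_R-b_R)\rangle_\tau$ increases with $\tau$. We may therefore replace the law of $\tau$ by any stochastically smaller law.

Following Ref. [14], we choose the law proportional to the phase partition function $Z(\tau)$. Changing one $\tau_i$ changes $Z$ by a factor of at most $e^{4\beta_0+1}$. The conditional probability of $\tau_i=1$ is thus at most $p_0$, so this law is indeed smaller.

Wells' inequality compares this model with the one in which all $\tau_i=1/2$. We recall the argument. Write the phases of the two models as $\theta^+-\theta^-$ and $\theta^++\theta^-$. For each term, the sum and the difference of its values in the two models are proportional to

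$$(\tau_i\tau_j\pm\tfrac14)\cos(k\cdot\theta^+)\cos(k\cdot\theta^-)+(\tau_i\tau_j\mp\tfrac14)\sin(k\cdot\theta^+)\sin(k\cdot\theta^-).$$

After the exponential is expanded, every angular integral is a square. The prefactors are polynomials with nonnegative coefficients in $\tau_i\pm\frac12$, and

$$\sum_{\tau=0,1}(\tau+\tfrac12)^m(\tau-\tfrac12)^n\ge0$$

for all $m,n\ge0$. The difference of the two averages is therefore nonnegative.

We have reached Eq. (5) with couplings $\beta_0/4=2\beta_G$ and $\kappa/4$. Equations (4) and (6) give Eq. (18).

The same comparison bounds $\langle\rho_i\rho_j\cos(a_i-a_j)\rangle$ from below by a constant times the XY correlation on $\mathcal N_a$ at coupling $2\beta_G$. This correlation does not decay exponentially, since $\mathcal N_a$ arises from $G$ by making some couplings infinite.

### B. Arbitrary chemical potential above the band minimum

We now verify the two requirements in the setting of Result 1. All constants will be uniform for $W\in[0,U/2]$.

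Let $\mathcal E$ be the energy with all phases zero, as a function of $n_i=\rho_i^2\in[0,M]$. The tunneling terms $-2J\sqrt{n_in_j}$ are convex, and $Q=\frac U2(n_a^2+n_b^2)+Wn_an_b$. Thus $\mathcal E$ is strongly convex. Its unique minimizer $n^*$ obeys

$$\mathcal E(n)-\mathcal E(n^*)\ge c\sum_i(n_i-n_i^*)^2 . \tag{19}$$

By uniqueness, $n^*$ is invariant under all chequerboard translations, including $d$, and does not depend on $N$. It is nonzero because $\mu>\mu_0$.

At a minimum, an empty orbital cannot have an occupied neighbor, since raising its modulus would lower $\mathcal E$ to first order. Hence all $n_i^*$ are positive. By continuity in $W$, they are bounded away from zero.

Consider a square $\mathcal Q$ of side $\ell_0$ around an orbital $i$, and minimize $\mathcal E$ inside it for arbitrary exterior moduli. Replacing the exterior by $n^*$ changes energy differences by at most $C\ell_0$. By Eq. (19), the minimizer satisfies

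$$\sum_{j\in\mathcal Q}(n_j-n_j^*)^2\le C\ell_0 .$$

For a large fixed $\ell_0$, neither network can then be empty throughout $\mathcal Q$. Each network is connected within $\mathcal Q$, so the minimizer has $\rho_i>0$. By compactness in $W$ and in the exterior moduli, there are $\bar\rho,E_0>0$ such that every configuration with $\rho_i\le\bar\rho$ lies at least $2E_0$ above the conditional minimum.

After integration over the phases, the moduli have a density proportional to

$$e^{-\mathcal E/T}\,Y\prod_j\rho_j,\qquad Y=\int\exp\sum_kJ_k\big[\cos(k\cdot\theta)-1\big]\,d\theta,$$

where $0\le J_k\le C/T$. Ginibre's inequality gives

$$I_1(J_k)/I_0(J_k)-1\le\partial_{J_k}\ln Y\le0 .$$

Switching on one coupling therefore multiplies $Y$ by a factor between $e^{-J_k}I_0(J_k)\ge c(1+J_k)^{-1/2}$ and $1$. For $T\le1$, it follows that $Y$ varies by at most a factor $CT^{-C}$ as the moduli in $\mathcal Q$ vary.

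By uniform continuity, the configurations within $E_0$ of the minimum have volume at least $c$ in the measure $\prod_j\rho_j\,d\rho_j$. We conclude that

$$P(\rho_i\le\bar\rho\mid\text{moduli outside }\mathcal Q)\le CT^{-C}e^{-E_0/T}. \tag{20}$$

We use the domination theorem of Ref. [18]. If each $\tau_i$ equals $1$ with probability sufficiently close to one, conditionally on all variables beyond a fixed distance, then $\tau$ dominates the Bernoulli field of mean $p_0$.

By Eq. (20), both requirements hold with $\bar\rho_s=\bar\rho_p=\bar\rho$ for $T\le T_*$, where $T_*$ is independent of $W$. Equation (18) proves Result 1.

### C. Nearly empty $p$-orbitals

In the setting of Result 2, it suffices to consider one orbital at a time. Given all other moduli, $\rho_i$ has a density proportional to $\rho\,e^{-V(\rho)/T}Z(\rho)$. Here $V$ collects the phase-independent on-site terms. The phase integral $Z$ increases with $\rho$, so omitting it can only raise the probability of small $\rho$.

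For an $s$-orbital, $V$ decreases up to $\rho_1=\sqrt{n_s}$.

For a $p$-orbital, $dV/d\rho^2\le\delta+UM+2WM\le2\delta$. Hence $V$ rises by at most $T$ up to $\rho_1=\sqrt{T/2\delta}$. This value lies below the cutoff whenever $T\le J^2n_s/\delta$.

In both cases, the substitution $\rho\to\gamma\rho$ with $0<\gamma<1$ gives

$$P(\rho_i<\gamma\rho_1\mid\text{other moduli})\le e\gamma^2 .$$

Choose $e\gamma^2=1-p_0$ and $\bar\rho_i=\gamma\rho_1$. The second requirement is then met. The first becomes $T\le2\gamma^4J^2n_s/(\beta_0^2\delta)$. This proves the first line of Eq. (3), with $c_*=\min\{1,2\gamma^4/\beta_0^2\}$.

For the second line, we integrate out the deep wells. The quartic term is even and convex, since

$$Q=\tfrac{U-W}2(|p_x|^4+|p_y|^4)+\tfrac W4(|p_x+p_y|^4+|p_x-p_y|^4).$$

Each well is driven by the field $h_\nu=J(s_{R+e_\nu}-s_{R-e_\nu})$, with $|h|^2\le8J^2M$. The Brascamp–Lieb inequality [19] bounds the variance of $2\,\mathrm{Re}(h^*\cdot p)/T$ by $2|h|^2/(\delta T)$ at every strength of the drive. Integrating twice, we find that the partition function of the well satisfies

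$$0\le\ln\frac{Z(h)}{Z(0)}\le\frac{8J^2M}{\delta T}.$$

Every shallow well thus takes part in four interactions $\Psi_A$, each involving four sites. Dobrushin's uniqueness condition $\sum_{A\ni i}(|A|-1)\,\mathrm{osc}\,\Psi_A<2$ [20] holds for $T>48J^2M/\delta$. The deep wells are independent given the shallow ones, so the full Gibbs state is unique as well. It is then invariant under time reversal, which completes the proof of Result 2.

For large $\delta$, the mean-field population of a $p$-orbital is $n_p\simeq4J^2n_s/\delta^2$. The locking energy per well, $2Wn_p^2$, falls as $\delta^{-4}$. According to Eq. (3), the ordering temperature falls only as $\delta^{-1}$.

## VI. Conclusion

An arbitrarily weak collisional coupling between the $p$-orbitals produces chiral long-range order in the infinite plane, over a temperature range that does not shrink with that coupling. No condensate or two-mode wave function has to be assumed. Emptying the deep wells to suppress band relaxation lowers the ordering temperature only through the reduced tunneling.

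Sections III and IV also apply to two square-lattice XY layers, with $d=0$ and $G$ the square lattice with subdivided bonds. This is the phase model of Refs. [4,7,8]. It therefore breaks time reversal symmetry up to a fixed multiple of the in-plane coupling, for every nonzero pair coupling.

The proof concerns classical fields with bounded occupation, nearest-neighbor tunneling and degenerate band minima. It does not cover quantum fluctuations, band relaxation or a splitting of $X_\pm$, and its constants are not optimized. In particular, Eq. (7) replaces each bond by two bonds in series. Whether weak locking produces chiral order all the way up to the superfluid transition is left open.
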